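\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\mB}{\mathrm{B}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\fGCc}{\mathrm{fGCc}}
\newcommand{\HGC}{\mathrm{HGC}}
\newcommand{\HoGC}{\mathrm{H}_{\geq 0}\GC}
\newcommand{\coH}{\mathcal{H}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof that even graph cohomology cancels on even pages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tomorad and \v Zivkovi\'c proved that even graph cohomology cancels in a spectral sequence whose differentials on odd pages vanish. We derive this from a single chain map, which also identifies their spectral sequence with that of Khoroshkin, Willwacher and \v Zivkovi\'c. The two acyclicity theorems behind the result receive one short common proof.
\end{abstract}

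\maketitle

\section{Introduction}

\subsection{General remarks}

Kontsevich's even graph complex $(\GC,\delta)$ \cite{Kont} is built from connected graphs with anticommuting edges. Its differential splits a vertex, and so preserves the \emph{edge excess} $b=e-v$, the number of edges minus the number of vertices.

The cohomology $\coH(\GC,\delta)$ is largely unknown, but extra differentials constrain it. Let $\nabla$ be the operator that adds an edge. Khoroshkin, Willwacher and \v Zivkovi\'c \cite[Section 3]{DGC1} showed that $(\GC,\delta+\nabla)$ is acyclic. Hence all classes of $\coH(\GC,\delta)$ cancel in the spectral sequence on $b$, whose differential on page $r$ raises $b$ by $r$.

\subsection{Cancellations on odd pages}

No cancellation has ever been observed on an odd page. \v Zivkovi\'c \cite[Section 3.3]{DGC3} explained this for the larger complex that includes disconnected graphs. For connected graphs, Willwacher \cite[Corollary 4.4]{TCon} ruled out pages $1$, $3$ and $5$. Tomorad and \v Zivkovi\'c \cite[Theorem 11]{TZ} then found a second spectral sequence, with the same first page and the same limit, whose differentials vanish on all odd pages. They left open whether the two spectral sequences agree.

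\subsection{Hairy graph complexes}

The second spectral sequence comes from the complex $\mB_{\geq0}\HoGC$ of connected graphs that contain a cycle and may carry hairs. The differential is $\delta_\Sigma+\Delta$, where $\delta_\Sigma$ is a deformation of $\delta$ due to Turchin and Willwacher \cite{TW1}, and $\Delta$ turns a hair into an edge \cite{DGC2}. The filtration is by the \emph{edge-hair excess} $f=e+h-v$, where $h$ counts hairs.

The vanishing on odd pages is visible from the definition, and the first page is known from \cite{DGC3}. The work lies in showing that the complex is acyclic. In \cite{TZ} this is done by computing the cohomology of $\delta_\Sigma$, using graphs with vertices decorated by signs and filtrations by cores, stems and skeletons.

\subsection{Sketch of the proof}

We never compute the cohomology of $\delta_\Sigma$. Let $\chi$ be the operator that adds a hair. The identity $\cosh+\sinh=\exp$ shows that
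\[
e^\chi\colon(\GC,\delta+\nabla)\to(\mB_{\geq0}\HoGC,\delta_\Sigma+\Delta)
\]
is a chain map. This map already appears in \cite{TZ}, where it is studied together with $e^{-\chi}$ and both sides are filtered by $b$.

The new step is to filter the target by $f$ instead. The leading term of $e^\chi$ is then the inclusion of hairless graphs, which is a quasi-isomorphism by \cite{DGC3}. So $e^\chi$ identifies the two spectral sequences. The first converges to zero and the second has no odd differentials, hence each has both properties. This proves the theorem of \cite{TZ} and settles the question left there.

The argument uses the acyclicity theorems of \cite{DGC1} and \cite{DGC3}, as does \cite{TZ}. The second of them is the main result of a long paper, so we also prove both, by one short argument. Every class is represented by biconnected graphs, and on those a certain quasi-isomorphism $\kappa$ is null-homotopic. The only graph cohomology we quote is the classical one of trees.

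\subsection*{Structure of the paper}

Section \ref{s:def} fixes notation, and Section \ref{s:mark} proves the two acyclicity theorems. A reader who accepts them from the literature can go directly to Section \ref{s:hairs}, which contains the whole proof of the main result, Theorem \ref{thm:main}. Appendix \ref{a:D}, which is not needed for that theorem, gives a direct argument for $(\GC,\delta+\nabla)$ without hairs.

\subsection*{Declaration of AI usage}

This paper, including its proofs, was produced by an AI system.

\section{Graph complexes}
\label{s:def}

Coefficients lie in a field $\K$ of characteristic zero. The complexes are those of \cite[Section 2]{TZ}, in a notation suited to computation.

\subsection{Graphs as monomials}

For a finite non-empty set $V$ put
\[
A_V=\K[[x_i\mid i\in V]]\otimes\Lambda(\omega_{ij}\mid i,j\in V),
\qquad \omega_{ij}=\omega_{ji},\quad \omega_{ii}=0.
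\]
A monomial is a graph with vertex set $V$: a factor $\omega_{ij}$ is an edge, and a factor $x_i$ is a hair on $i$. Let $\HoGC$ be the space of formal series of connected graphs, modulo renaming of vertices. We grade it by the number of edges, so it is the space called $\HoGC[1]$ in \cite{TZ}.

Let $\fGCc\subset\HoGC$ be the hairless part, and let $\HGC=\HoGC/\fGCc$. Let $\GC\subset\fGCc$ be spanned by the graphs whose vertices all have valence at least $2$. The prefix $\mB_{-1}$ selects trees, and $\mB_{\geq0}$ selects graphs with a cycle. Note that $\GC\subset\mB_{\geq0}\fGCc$.

\subsection{The differentials}

Write $*$ for a new vertex and $\partial_i=\partial/\partial x_i$. Let $s_i\colon A_V\to A_{V\sqcup\{*\}}$ be the algebra map with
\[
x_i\mapsto x_i+x_*,\qquad \omega_{ij}\mapsto\omega_{ij}+\omega_{*j}\quad(j\neq i)
\]
that fixes the other generators. The standard differential is $\delta=\tau-\alpha-\epsilon$, where
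\[
\tau=\frac12\sum_{i\in V}\omega_{i*}s_i,\qquad
\alpha=\sum_{i\in V}\omega_{i*},\qquad
\epsilon=\sum_{i\in V}\omega_{i*}x_*\partial_i .
\]
The extra differentials are the following sums over ordered pairs of vertices:
\[
\nabla=\sum_{i\neq j}\omega_{ij},\qquad \Delta=\sum_{i\neq j}\omega_{ij}\partial_i .
\]
We put a new edge first, while \cite{TZ} puts it last. Reversing the order of all edges translates between the two conventions.

A power series $Z(x)$ is a series of one-vertex graphs. Its Lie bracket with a hairy graph is
\[
[Z,\cdot]=\sum_{i\in V}\omega_{i*}\bigl(Z'(x_*)+Z(x_*)\partial_i\bigr).
\]
In particular $\delta=\tau-[x,\cdot]$. The deformed differential is
\[
\delta_\Sigma=\delta-[\Sigma,\cdot]=\tau-[\sinh x,\cdot],
\qquad\text{where}\quad
\Sigma=\sum_{k\geq1}\frac{x^{2k+1}}{(2k+1)!}.
\]

That these operators define complexes is standard. We recall the check because Section \ref{s:mark} needs it with additional variables.

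\begin{lem}
\label{lem:square}
The operators $\delta+\Delta$ and $\delta_\Sigma+\Delta$ square to zero, and so does $\delta+\nabla$ on hairless graphs. This stays true, with the same formulas, after adjoining even variables $\xi_i$ with $s_i(\xi_i)=\xi_i+\xi_*$.
\end{lem}
\begin{proof}
Allow disconnected graphs. Splittings of different vertices anticommute. Splitting one vertex into three, named $1,2,3$, produces the factor $\omega_{12}(\omega_{13}+\omega_{23})$, whose sum over cyclic permutations is zero. So $\tau^2=0$. Also $\Delta^2=0$, and $\Delta$ anticommutes with $\tau$ because $\Delta s_i\equiv s_i\Delta$ modulo $\omega_{i*}$.

Both $Z=x$ and $Z=\sinh x$ satisfy $Z(x+y)=Z'(x)Z(y)+Z(x)Z'(y)$, that is, $\tau Z=\frac12[Z,Z]$. With the exponential taken with respect to disjoint union, this gives
\[
(\tau+\Delta)\bigl(\Gamma\sqcup\exp(-Z)\bigr)=\bigl((\tau-[Z,\cdot]+\Delta)\Gamma\bigr)\sqcup\exp(-Z).
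\]
Hence $\tau-[Z,\cdot]+\Delta$ squares to zero, and in particular $\delta^2=0$.

Like $\Delta$, the operator $\nabla$ squares to zero and anticommutes with $\tau$. It anticommutes with $\alpha$ because $(\sum_i\omega_{i*})^2=0$. The variables $\xi_i$ affect none of these steps.
\end{proof}

\subsection{Trees and filtrations}

We quote two standard facts. The first is the cohomology of trees:
\begin{equation}
\label{eq:trees}
\coH(\mB_{-1}\HoGC,\delta)\ \text{is spanned by the one-vertex graph}\ \Sigma_3=x^3 .
\end{equation}
See \cite[Proposition 3.4]{Will0} for hairless trees, and \cite[Section 3]{AT} and \cite{DGC3} for hairy ones.

The second is the comparison theorem \cite[Theorem 5.5.11]{Wei}. For complete and exhaustive filtrations, a filtered chain map that is a quasi-isomorphism on the associated graded complexes is itself a quasi-isomorphism. It also induces isomorphisms on all pages $E^r$ with $r\geq1$. Every filtration below is by a non-negative count attached to graphs, and so is complete and exhaustive.

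\section{Marking a vertex}
\label{s:mark}

This section gives a new proof of two known results, stated in the form in which \cite{TZ} uses them.

\begin{thm}[{\cite[Corollary 4]{DGC1}, \cite[Theorem 1.1]{DGC3}}]
\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(a)] The complex $(\GC,\delta+\nabla)$ is acyclic.
\item[(b)] The inclusion $(\GC,\delta)\hookrightarrow(\mB_{\geq0}\HoGC,\delta+\Delta)$ is a quasi-isomorphism.
\end{enumerate}
\end{thm}

\subsection{Biconnected graphs}

A graph is \emph{biconnected} if it has at least three vertices and stays connected when any one of them is deleted. Let $K\subset\mB_{\geq0}\HoGC$ be spanned by the biconnected graphs with at most one hair on each vertex, and let $K_0$ be its hairless part. For graphs of valence at least $3$, the next lemma is due to Conant, Gerlits and Vogtmann \cite{CGV} without hairs, and to Conant, Costello, Turchin and Weed \cite[Section 3]{CCTW} with hairs. The filtration in the proof is theirs.

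\begin{lem}
\label{lem:bi}
The space $K$ is closed under $\delta$, $\Delta$ and $\nabla$. The inclusions $K\hookrightarrow\mB_{\geq0}\HoGC$ and $K_0\hookrightarrow\GC$ are quasi-isomorphisms for $\delta$.
\end{lem}
\begin{proof}
Call a set of edges and hairs \emph{large} if it contains an edge or at least two hairs. On a graph with a cycle, $\delta$ is the sum over all ways to split a vertex by dividing its edges and hairs into two large sets, since $\alpha$ and $\epsilon$ cancel the other terms of $\tau$. For a graph in $K$ both sets must contain an edge, so the result is again biconnected. Thus $K$ is closed under $\delta$, and it is clearly closed under $\Delta$ and $\nabla$.

Filter $\mB_{\geq0}\HoGC/K$ by the number of edges that lie on a cycle. A splitting does not change which of the old edges do, so the leading differential is the part of $\delta$ whose new edge is a bridge. For fixed $b$ and $h$ each degree is finite-dimensional, so we may pass to the dual. There the leading differential $d_0$ is the sum of the contractions of the \emph{proper} bridges. These are the bridges at both ends of which the remaining edges and hairs form a large set.

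A \emph{block} of $\Gamma$ is a maximal biconnected subgraph, taken without hairs. Let $P(\Gamma)$ be the set of pairs $(B,c)$, where $B$ is a block and $c$ is a vertex of $B$ at which the edges and hairs outside $B$ form a large set. A graph with a cycle has a block, so $P(\Gamma)$ is empty exactly when $\Gamma$ lies in $K$.

For $(B,c)\in P(\Gamma)$, form $\eta_{B,c}\Gamma$ by splitting $c$, with the edges of $B$ going to one end of the new edge and everything else to the other. The new edge is a proper bridge, because every cycle of $\Gamma$ lies within one block. The other proper bridges are those of $\Gamma$.

Contracting a proper bridge of $\Gamma$ changes neither the blocks nor $P(\Gamma)$. Indeed, suppose the bridge ends in a vertex $c$ of a block $B$. The set at $c$ outside $B$ is large before the contraction, since it contains the bridge, and afterwards, since it absorbs the large set from the other end. Such a contraction anticommutes with $\eta_{B,c}$, while contracting the new edge returns $\Gamma$. So $\eta=\sum_{(B,c)}\eta_{B,c}$ satisfies
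\[
(d_0\eta+\eta d_0)\Gamma=|P(\Gamma)|\,\Gamma .
\]
As $d_0$ preserves the positive number $|P(\Gamma)|$, the quotient is acyclic.

Both $d_0$ and $\eta$ preserve hairless graphs of valence at least $2$, so the same argument applies to $\GC/K_0$.
\end{proof}

\subsection{Marked graphs}

We treat two cases together:
\begin{enumerate}
\item[(i)] $C=\HGC$, $d=\delta+\Delta$ and $a_i=\partial_i$;
\item[(ii)] $C=\fGCc$, $d=\delta+\nabla$ and $a_i=1$.
\end{enumerate}
In both, $d=\delta+\sum_{i\neq j}\omega_{ij}a_i$. Let $K_C\subset C$ be the hairy part of $K$ in case (i), and $K_0$ in case (ii).

A \emph{marked graph} is a connected graph multiplied by one variable $\xi_i$, and $i$ is its \emph{marked vertex}. It may have any number of hairs in case (i), and has none in case (ii). By Lemma \ref{lem:square}, $d$ is a differential on marked graphs.

Define two maps from $C$ to marked graphs:
\[
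\mu=\sum_{i\in V}\xi_ia_i,\qquad \kappa=\sum_{i\in V}\omega_{i*}\xi_*a_i .
\]
The map $\mu$ commutes with $\tau$ and with $\sum\omega_{ij}a_i$. In case (i) it commutes with $\alpha$, and $\mu\epsilon-\epsilon\mu=\kappa$. In case (ii) we have $\epsilon=0$ and $\mu\alpha-\alpha\mu=\kappa$. Each time, $\kappa$ is the term in which $\mu$ acts on the new vertex. Therefore
\begin{equation}
\label{eq:homotopy}
d\mu-\mu d=\kappa,\qquad\text{and hence}\qquad d\kappa+\kappa d=0 .
\end{equation}

Let $M$ be spanned by the marked graphs in which the marked vertex has no hair and the unmarked vertices span a non-empty connected graph. This is a sub-complex: at the marked vertex $\epsilon$ vanishes, and $\alpha$ cancels the splitting in which the new unmarked vertex receives no old edge. Directly from the definitions,
\begin{equation}
\label{eq:into}
\kappa(C)\subset M,\qquad \mu(K_C)\subset M .
\end{equation}

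\begin{lem}
\label{lem:kappa}
The map $\kappa$ induces an isomorphism $\coH(C,d)\to\coH(M,d)$ of degree one.
\end{lem}
\begin{proof}
We show that the cone $C\oplus M$, with differential $(\gamma,m)\mapsto(d\gamma,\kappa\gamma+dm)$, is acyclic. Let $V$ be the set of unmarked vertices, and write $\theta_i$ for the edge from $i\in V$ to the marked vertex. The cone is spanned by connected hairless graphs on $V$, multiplied by a non-constant monomial in the $x_i$ and $\theta_i$ in case (i), and by any monomial in the $\theta_i$ in case (ii). The summand $C$ is the part without $\theta_i$.

Filter by the number of edges within $V$. Every term of $\delta$ increases it. This includes the splittings of the marked vertex, in which the new unmarked vertex takes over at least one $\theta_i$. So the leading differential fixes the graph on $V$ and only adds edges $\theta_i$.

In case (i) it is $\sum_i\theta_i\partial_i$, the de Rham differential, which is acyclic on forms without constant term. In case (ii) it is multiplication by $\sum_i\theta_i$ on $C$ and by $2\sum_i\theta_i$ on $M$, which is acyclic because $V$ is not empty. Taking co-invariants under renaming of vertices preserves acyclicity.
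\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:known}]
We first show that $(\mB_{\geq0}C,d)$ is acyclic in both cases. By Lemma \ref{lem:bi} and the filtration by $b$, every class is represented by a cocycle $\gamma\in K_C$. By \eqref{eq:homotopy} and \eqref{eq:into}, $\kappa\gamma=d\mu\gamma$ is exact in $M$. By Lemma \ref{lem:kappa}, $\gamma=d\beta$ for some $\beta\in C$.

The tree part of $\beta$ is $\delta$-closed. By \eqref{eq:trees} it equals $\lambda\Sigma_3+\delta\beta'$ for some trees $\beta'$, with $\lambda=0$ in case (ii). Since $\Sigma_3$ is closed under $\delta$ and $\Delta$, the element $\beta-\lambda\Sigma_3-d\beta'$ is a primitive of $\gamma$ in $\mB_{\geq0}C$.

By Lemma \ref{lem:bi}, the inclusion $\GC\hookrightarrow\mB_{\geq0}\fGCc$ is a quasi-isomorphism for $\delta$, and so, filtering by $b$, also for $\delta+\nabla$. Thus case (ii) gives (a). Finally, $(\mB_{\geq0}\fGCc,\delta)$ is a sub-complex of $(\mB_{\geq0}\HoGC,\delta+\Delta)$ with quotient $\mB_{\geq0}\HGC$. Thus case (i) gives (b).
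\end{proof}

\section{Adding hairs}
\label{s:hairs}

Let $\chi$ be multiplication by $\sum_{i\in V}x_i$, so that $e^\chi$ is multiplication by $\prod_{i\in V}e^{x_i}$. The following identity is contained in \cite[Proposition 4 and Lemma 9]{TZ}. In our notation it has a direct proof.

\begin{lem}
\label{lem:exp}
For a hairless graph $\Gamma$ we have $(\delta_\Sigma+\Delta)e^\chi\Gamma=e^\chi(\delta+\nabla)\Gamma$.
\end{lem}
\begin{proof}
Since $s_i(e^{x_i})=e^{x_i}e^{x_*}$, we have $\tau e^\chi\Gamma=e^\chi\tau\Gamma$. Each $\partial_i$ acts on $e^\chi\Gamma$ as the identity. Hence $\Delta e^\chi\Gamma=e^\chi\nabla\Gamma$ and
\[
[\sinh x,e^\chi\Gamma]=\sum_{i\in V}\omega_{i*}(\cosh x_*+\sinh x_*)\,e^\chi\Gamma=e^\chi\alpha\Gamma .
\]
It remains to note that $\delta\Gamma=\tau\Gamma-\alpha\Gamma$.
\end{proof}

Parts (1) and (2) of the next theorem are \cite[Theorem 11]{TZ}. Part (3) answers the question in \cite[Appendix A]{TZ}.

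\begin{thm}
\label{thm:main}
Consider the spectral sequence of $(\mB_{\geq0}\HoGC,\delta_\Sigma+\Delta)$ on the edge-hair excess.
\begin{enumerate}
\item It converges to $\coH(\mB_{\geq0}\HoGC,\delta_\Sigma+\Delta)=0$, and its first page is
\[
E^1=\coH(\mB_{\geq0}\HoGC,\delta+\Delta)=\coH(\GC,\delta).
\]
\item Its differentials on odd pages are zero. So classes of $\coH(\GC,\delta)$ cancel only if their edge excesses have the same parity.
\item From the first page on, it is isomorphic to the spectral sequence of $(\GC,\delta+\nabla)$ on the edge excess.
\end{enumerate}
\end{thm}
\begin{proof}
The operators $\delta$ and $\Delta$ preserve $f=e+h-v$, while $[x^{2k+1},\cdot]$ raises it by $2k$. So the associated graded differential is $\delta+\Delta$. Moreover, the complex is the direct sum of its parts with even and odd $f$. The differential on page $r$ raises $f$ by $r$, so it vanishes for odd $r$.

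On hairless graphs $f=b$, and $\chi$ raises $f$ by one. By Lemma \ref{lem:exp},
\[
e^\chi\colon(\GC,\delta+\nabla)\to(\mB_{\geq0}\HoGC,\delta_\Sigma+\Delta)
\]
is therefore a filtered chain map, with the source filtered by $b$ and the target by $f$. Its associated graded map is the inclusion
\[
(\GC,\delta)\hookrightarrow(\mB_{\geq0}\HoGC,\delta+\Delta),
\]
a quasi-isomorphism by Theorem \ref{thm:known}(b). By the comparison theorem, $e^\chi$ is a quasi-isomorphism and an isomorphism on every page $E^r$ with $r\geq1$, matching $b$ with $f$. This proves (2), (3) and the formula for $E^1$.

The source is acyclic by Theorem \ref{thm:known}(a), hence so is the target. The filtration of the source is finite in each degree, so in each degree its pages are eventually zero. By (3) the same holds for the target, which completes (1).
\end{proof}

\appendix

\section{Odd pages without hairs}
\label{a:D}

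Theorem \ref{thm:main} implies the following statement. We give a second proof of it, which uses only the hairless part of Lemma \ref{lem:bi}.

\begin{prop}
In the spectral sequence of $(\GC,\delta+\nabla)$ on the edge excess, the differential $d_r$ vanishes for every odd $r$.
\end{prop}

The operator $D$ below and the identities \eqref{eq:D} are due to \v Zivkovi\'c \cite[Section 3]{DGC3}. That $D$ takes biconnected graphs to connected ones was used by Willwacher \cite{TCon}. Both authors conjugate the differential, which requires applying $D$ repeatedly. We apply it only once, to change the sign of $\nabla$.

\begin{proof}
Work with hairless graphs with at least two vertices, connected or not. Let $D_k$ be the algebra map that deletes the vertex $k$ by the substitution $\omega_{kj}\mapsto-\sum_{l\neq k}\omega_{lj}$, and let $D=\sum_kD_k$. We claim that
\begin{equation}
\label{eq:D}
D\nabla=-\nabla D,\qquad D\delta=\delta D+\nabla .
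\end{equation}

The first identity holds because $D_k$ sends $\sum_{i\neq j}\omega_{ij}$ to minus the same sum over the remaining vertices.

For the second, consider the terms $D_k(\omega_{i*}s_i\Gamma)$ of $2D\tau\Gamma$. If $k\neq i,*$, then $D_ks_i\equiv s_iD_k$ modulo $\omega_{i*}$, so these terms add up to $2\tau D\Gamma$. The terms with $k=i$ and $k=*$ are equal by symmetry. Since $D_*s_i=D_i$,
\[
D_*(\omega_{i*}s_i\Gamma)=-\sum_{l\in V}\omega_{li}\,D_i\Gamma=-\alpha D_i\Gamma ,
\]
with $i$ in the role of the new vertex. Hence $D\tau=\tau D-\alpha D=\delta D$. Next, $\sum_i\omega_{i*}$ is killed by $D_k$ for $k\neq *$, and is sent to $-\sum_{i\neq j}\omega_{ij}$ by $D_*$. So $D\alpha=-\nabla$, which proves \eqref{eq:D}.

From \eqref{eq:D} we get
\[
(1-2D)(\delta+\nabla)=(\delta-\nabla)(1-2D).
\]
The operator $D$ raises $b$ by one and lowers no valence, and it maps biconnected graphs to connected ones. Multiplication by $(-1)^b$ turns $\delta-\nabla$ into $\delta+\nabla$. So we have two filtered chain maps
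\[
\iota,\psi\colon(K_0,\delta+\nabla)\to(\GC,\delta+\nabla),
\]
the inclusion $\iota$ and $\psi=(-1)^b(1-2D)$.

On the associated graded complexes $\psi=(-1)^b\iota$, and hence the same is true on every page. By Lemma \ref{lem:bi}, $\iota$ is an isomorphism on every page $E^r$ with $r\geq1$. Therefore $(-1)^b$ commutes with $d_r$. As $d_r$ raises $b$ by $r$, it is zero for odd $r$.
\end{proof}

\end{document}
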